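# Complex Gaussian quadrature is a Loewner flow: stability and convergence uniformly in the frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gauss rule with an even number $n$ of nodes for the weight $(1-x^2)^\alpha e^{i\omega x}$ on $[-1,1]$. We show that it is exactly the classical Gauss rule transplanted by a univalent self-map of the right half-plane, and that this map evolves in $\omega$ by Loewner's equation. From this we locate the nodes and bound the weights for all even $n$ and all $\omega$. We then prove that the rule converges geometrically, uniformly in $\omega$, and that no method using $n$ function values improves on its worst-case error by more than a factor $C^n$. For $\alpha=0$ we determine the region in which the integrand must be analytic.

## 1. Introduction

Fix $\alpha>-1$. Throughout, $n\ge2$ is even, $\omega\ge0$, and
$$\kappa=\alpha+1,\qquad N=2n+2\alpha+1,\qquad \lambda=\omega/n,\qquad \sigma(z)=1-z^2,\qquad \mathbb H=\{\operatorname{Re}z>0\}.$$
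Positive constants $c,C$ depend only on $\alpha$ unless stated otherwise. Let
$$L[f]=\int_{-1}^1 f(x)\,\sigma(x)^\alpha e^{i\omega x}\,dx ,$$
and let $p$ be the monic polynomial of degree $n$ with $L[x^kp]=0$ for $0\le k<n$. If $p$ exists uniquely and has simple zeros $x_j$, there are weights $w_j$ such that the error
$$E[f]=L[f]-\sum_jw_jf(x_j)$$
vanishes on polynomials of degree at most $2n-1$. At $\omega=0$ this is the Gauss–Gegenbauer rule. We write $\xi_j$, $w_j^0$ and $P$ for its nodes, weights and monic polynomial, and number the positive nodes as $\xi_1<\dots<\xi_{n/2}$.

### Previous results

Asheim, Deaño, Huybrechs and Wang [1] proposed this rule, with $\alpha=0$, as a single method that should be optimal at every frequency. Subsequent work has concentrated on the polynomials.

* **Existence.** For $\alpha=0$, Celsus, Deaño, Huybrechs and Iserles [4] proved that $p$ exists for all even $n$ and all $\omega$. In odd degree it fails to exist at certain frequencies. For other $\alpha$, existence was proved when $\alpha$ is rational and $\omega$ is a zero of a Bessel function ([9]; see also [8]).
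* **Fixed $n$ and $\omega\to\infty$.** For $\alpha=0$ the nodes tend to $\pm1$ and $E[f]=O(\omega^{-n-1})$, with a constant depending on $n$ [1, 4].
* **Fixed $\lambda$ and $n\to\infty$.** Deaño [6] obtained the asymptotics of $p$ for $\lambda<\lambda_c=1.32548\ldots$, and Celsus and Silva [5] for $\lambda>\lambda_c$. Barhoumi [2] treated Jacobi-type weights and $\lambda=\lambda_c$. Barhoumi, Celsus and Deaño [3] treated complex $\lambda$ and double scaling limits.

These results leave open the question that motivated them: **is the rule stable, and does it converge as $n\to\infty$, uniformly in $\omega$?** To my knowledge, no bound on the nodes or the weights that is uniform in both parameters was known. We answer the question affirmatively.

### New results

**Theorem 1 (structure).** For every $\omega\ge0$, the polynomial $p$ exists uniquely and has simple zeros. There is a univalent map $\Phi=\Phi_{n,\omega}:\mathbb H\to\mathbb H$ with $\Phi(1)=1$ such that
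$$x_j=\Phi(\xi_j),\qquad w_j=w_j^0\,\Phi'(\xi_j)\left(\frac{\sigma(x_j)}{\sigma(\xi_j)}\right)^{\alpha}e^{i\omega x_j},\qquad 1\le j\le n/2. \tag{1}$$
The other nodes and weights are $-\bar x_j$ and $\bar w_j$. The maps solve the Loewner equation
$$\omega\,\partial_\omega\Phi=\frac{1-\Phi^2}{\Phi-iy(\omega)},\qquad \Phi_{n,0}=\mathrm{id},$$
with a driving function $y(\omega)\in\mathbb R\cup\{\infty\}$.

The power in (1) is continued from $\omega=0$. Thus the rule is a conformally transplanted Gauss rule, in the sense of Hale and Trefethen [7].

**Theorem 2 (nodes).** For $\omega>0$, every node $x=a+ib$ satisfies
$$|a|<1,\qquad 0<b<\frac{16(n+\kappa)}{3\omega},\qquad Nb\ge\omega(1-|x|^2).$$
If $\omega\le n+\alpha-1$, then also $|x|\le1$ and $b\le\omega/(n+\alpha-1)$.

Consequently all nodes, for all $n$ and $\omega$, lie in the rectangle $\mathcal R=[-1,1]+i[0,B]$, where $B=16(\kappa+2)/(3\kappa)$.

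**Theorem 3 (stability).** For all $n,\omega,j$,
$$|w_j|\le C(1+\omega/n)^{-\kappa}\,w_j^0 .$$
Hence, for any compact set $X$ containing $[-1,1]$ and the nodes,
$$|E[f]|\le C\inf_{\deg r\le 2n-1}\|f-r\|_X. \tag{2}$$
In particular, $\sup_{\omega\ge0}|E[f]|\to0$ as $n\to\infty$ for every $f$ continuous on $\mathcal R$ and holomorphic in its interior.

For $\alpha=0$, let $\gamma_\lambda$ be the limiting zero curves of [6, 5], recalled in Section 5, with $\gamma_0=[-1,1]$ and $\gamma_\infty=\{\pm1\}$. Put $\Omega=\bigcup_{0\le\lambda\le\infty}\gamma_\lambda$.

**Theorem 4 (the region swept by the nodes).** Let $\alpha=0$. Along any sequence with $n\to\infty$ and $\omega/n\to\lambda_*\in[0,\infty]$, the set of nodes converges to $\gamma_{\lambda_*}$ in the Hausdorff metric. The set $\Omega$ is compact, lies in $[-1,1]+i[0,2/\lambda_c]$, and contains $2i/\lambda_c$. Here $2/\lambda_c=1.5088\ldots$

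**Theorem 5 (error and optimality).** Let $U$ be a bounded open set containing $\mathcal R$. If $\alpha=0$, it suffices that $U\supset\Omega$. There are $q>1$ and $c,C,n_0>0$, depending only on $\alpha$ and $U$, such that (a) and (b) hold for all even $n\ge n_0$ and **all** $\omega\ge0$.

(a) Every bounded holomorphic $f$ on $U$ satisfies
$$|E[f]|\le C\left(q+\frac{c\,\omega}{n}\right)^{-(n+\kappa)}\|f\|_U .$$

(b) Every deterministic method that approximates $L[f]$ from $n$ values of $f$ in $U$, even adaptively chosen, has worst-case error at least $\big(C(1+\omega/n)\big)^{-(n+\kappa)}$ on the unit ball of $H^\infty(U)$.

(c) For $\alpha=0$ the region $\Omega$ is sharp. For a dense set of points $z_0$ in its interior, $\sup_\omega|E[(z_0-x)^{-1}]|$ is unbounded as $n\to\infty$. The error counts as infinite when $z_0$ is a node.

For $\alpha=0$, existence is due to [4], and I claim no novelty for the first sentence of Theorem 1 in that case. Differential equations for $p$ and for the motion of its zeros also appear in [1, 4]. The transport equation in Section 2 is of a type familiar from isomonodromy theory, and (6) is an electrostatic relation in the manner of Stieltjes. The new idea is to extend the motion of the nodes to a univalent flow that also carries the weights. Distortion theorems then replace the missing positivity.

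## 2. Proof of Theorem 1

Call $\omega$ *regular* if $\Delta=\det(L[x^{j+k}])_{j,k=0}^{n-1}\neq0$ and the zeros of $p$ are simple and avoid $i\mathbb R\cup\{\pm1\}$. This is an open condition, and it holds at $\omega=0$ because $n$ is even. We work on the maximal interval $[0,\omega_*)$ of regular values, where nodes and weights are smooth in $\omega$. A dot denotes $\partial_\omega$.

Exactness of the rule gives
$$\Delta=\prod_jw_j\prod_{j<k}(x_j-x_k)^2, \tag{3}$$
so $w_j\ne0$. Since $\overline{L[x^k]}=(-1)^kL[x^k]$, the rule is invariant under $(x_j,w_j)\mapsto(-\bar x_j,\bar w_j)$.

Put $M(z)=L[(z-x)^{-1}]$ and
$$K(z)=M(z)-\sum_j\frac{w_j}{z-x_j}=\chi z^{-2n-1}+\chi_1z^{-2n-2}+\cdots .$$
By symmetry, $\chi=E[x^{2n}]$ is real, while $\chi_1=E[x^{2n+1}]$ and $\sum x_j$ are purely imaginary.

**Lemma 6.** We have
$$\sigma K'+(2\alpha z-i\omega\sigma)K=\frac{\ell}{p^2},\qquad \dot K-izK=-\frac{i\chi}{p^2}, \tag{4}$$
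where
$$\ell(z)=\eta+i\omega\chi z,\qquad \eta=N\chi+i\omega\chi_1-2i\omega\chi\sum_j x_j\in\mathbb R. \tag{5}$$

*Proof.* Integration by parts gives $L[\sigma f'+(i\omega\sigma-2\kappa x)f]=0$. Take $f=(z-x)^{-1}$ and expand the polynomial coefficients about $x=z$. This shows that $\sigma M'+(2\alpha z-i\omega\sigma)M$ is a polynomial. Also $\dot M-izM=-iL[1]$.

Hence both left sides of (4) are rational, and their only finite poles are at the nodes and have order at most two. Multiplying by $p^2$ gives polynomials, which are read off from the expansion at infinity. ∎

The double poles in (4) give
$$w_j\sigma(x_j)p'(x_j)^2=\ell(x_j),\qquad w_j\dot x_j\,p'(x_j)^2=i\chi .$$
So $\ell(x_j)\ne0$, and
$$\dot x_j=v(x_j),\qquad v=i\chi\sigma/\ell .$$
If $\omega\chi\neq0$, the zero of $\ell$ is a point $iy$ with $y$ real. Otherwise $\ell$ is a nonzero constant and we set $y=\infty$. Write
$$m(z)=\frac{\ell'}{\ell}=\frac1{z-iy},\qquad A(z)=i\omega+\frac{\kappa}{z-1}+\frac\kappa{z+1}-m(z),$$
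with $m=0$ when $y=\infty$. Then $\omega v=\sigma m$.

The residue at $x_j$ of the left side of the first identity in (4) is $w_j(i\omega\sigma(x_j)-2\kappa x_j)$. That of the right side is $w_j\sigma(x_j)(m-p''/p')(x_j)$. Therefore
$$\frac{p''(x_j)}{p'(x_j)}=\sum_{k\ne j}\frac2{x_j-x_k}=-A(x_j). \tag{6}$$

**The flow.** The field $v$ is holomorphic on $\mathbb H$ and smooth in $\omega$, including at $\omega=0$. Solve $\dot\Phi=v(\Phi)$ with $\Phi(z)=z$ at $\omega=0$. In the disc coordinate $\zeta=(1-\Phi)/(1+\Phi)$,
$$\dot\zeta=-\frac{2i\chi}{\ell(\Phi)}\,\zeta,\qquad \operatorname{Re}\frac{i\chi}{\ell(\Phi)}=\frac{\omega\chi^2\operatorname{Re}\Phi}{|\ell(\Phi)|^2}\ge0. \tag{7}$$
Thus $|\zeta|$ is nonincreasing, so every solution stays in a compact subset of $\mathbb H$ and exists on $[0,\omega_*)$. By uniqueness and holomorphic dependence for ODEs, $\Phi$ is univalent, $\Phi(1)=1$, and $\Phi(\xi_j)=x_j$ for $j\le n/2$.

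**The weights.** Let $W=\sigma^\alpha e^{i\omega z}$ and $g_\omega=\ell/(\sigma Wp^2)$. Identities (4) say that $(K/W)'=g_\omega$ and $\partial_\omega(K/W)=-vg_\omega$. Hence
$$\dot g_\omega+(vg_\omega)'=0 .$$
After division by $g_\omega$ this is an identity of rational functions, so it holds for every branch. Since $\partial_\omega\log\Phi'=v'(\Phi)$, it integrates to
$$g_\omega(\Phi(z))\,\Phi'(z)=g_0(z). \tag{8}$$
Near $x_j$ we have $g_\omega(z)\sim w_jW(x_j)^{-1}(z-x_j)^{-2}$. Comparing the double poles of (8) at $\xi_j$ gives (1).

**No breakdown.** Put $D=|\Phi'(1)|$. By (7), $D$ is nonincreasing and
$$|\partial_\omega\log D|\le 2|\chi|/|\ell(1)|\le 2/\omega .$$
Suppose $\omega_*<\infty$. Then $D$ stays bounded below as $\omega\uparrow\omega_*$. By the theorems of Montel and Hurwitz, a subsequence of the maps $\Phi$ converges to a univalent self-map of $\mathbb H$ fixing $1$.

Along this subsequence the nodes converge to distinct points outside $i\mathbb R\cup\{\pm1\}$. By (1), the numbers $|w_j|$ have nonzero limits. By (3), $\Delta(\omega_*)\ne0$. So $\omega_*$ is regular, a contradiction. ∎

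## 3. Proof of Theorem 2

Write $x_j=a_j+ib_j$ and $m_j=m(x_j)$. Sums run over all $n$ nodes.

### Real parts

Let $x=a+ib$ be a node with largest real part, and take real parts in (6). The mirror node $-\bar x$ contributes $1/a$ to the sum, and all other nodes contribute nonnegative terms. Since $\operatorname{Re}m(x)\le1/a$,
$$\operatorname{Re}\left(\frac1{x-1}+\frac1{x+1}\right)\le0 .$$
This forces $a<1$.

### Angles

Put $\zeta_j=(1-x_j)/(1+x_j)$ and $\delta_j=-\arg\zeta_j\in(-\pi,\pi)$, so that
$$e^{i\delta_j}=\frac{1-|x_j|^2+2ib_j}{|\sigma(x_j)|}.$$
These angles are smooth in $\omega$ because $|a_j|<1$. From $\dot x_j=v(x_j)$ we get $\omega\dot\delta_j=2\operatorname{Im}m_j$, and $\delta_j=2\omega/N+O(\omega^2)$ as $\omega\to0$.

Multiply (6) by $\sigma(x_j)$ and use
$$\frac{\sigma(x_j)}{x_j-x_k}=\frac{\zeta_k+\zeta_j}{\zeta_k-\zeta_j}-x_j .$$
The result is
$$2\sum_{k\neq j}\frac{\zeta_k+\zeta_j}{\zeta_k-\zeta_j}-(N-1)x_j+i\omega\sigma(x_j)=\sigma(x_j)m_j .$$
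Let $s_j=\operatorname{Re}\sigma(x_j)=1-a_j^2+b_j^2>0$. Taking imaginary parts gives
$$\omega\dot\delta_j=2\omega-\nu_j\frac{2b_j}{s_j}+\frac8{s_j}\sum_{k\ne j}\frac{|\zeta_j\zeta_k|\sin(\delta_k-\delta_j)}{|\zeta_k-\zeta_j|^2}, \tag{9}$$
where $\nu_j=N-1-2a_j\operatorname{Re}m_j\in[N-3,N-1]$. Note that $N>3$.

*Lower barrier.* Fix $N'>N$ and let $\delta_-=\arctan(2\omega/N')$. For small $\omega>0$ all $\delta_j>\delta_-$. Suppose some $\delta_j$ meets $\delta_-$ for the first time. Then the sum in (9) is nonnegative and $0<2b_j/s_j\le\tan\delta_-$. Hence
$$\omega\dot\delta_j\ge2\omega-(N-1)\frac{2\omega}{N'}>\frac{2\omega}{N'}\ge\omega\dot\delta_- ,$$
which is impossible at a first contact. Letting $N'\downarrow N$ gives $\delta_j\ge\arctan(2\omega/N)$. Thus $b_j>0$ and $Nb_j\ge\omega(1-|x_j|^2)$.

*Upper barrier.* For $2\omega<N-3$ let $\delta_+=\arcsin(2\omega/(N-3))$. For small $\omega>0$ all $\delta_j<\delta_+$. At a first contact, the sum in (9) is nonpositive and $2b_j/s_j\ge\sin\delta_+$. So $\dot\delta_j\le0<\dot\delta_+$, again impossible.

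Hence, for $\omega\le(N-3)/2=n+\alpha-1$, we have $|x_j|\le1$ and $b_j=\frac12|\sigma(x_j)|\sin\delta_j\le\omega/(n+\alpha-1)$.

### A sum rule

Let $h=p'/p$ and $S=\sum\operatorname{Im}m_j$. Suppose first that $y$ is finite. By symmetry, $h(iy)=-iS$. By (6), the rational function $R=h'+h^2+Ah=(p''+Ap')/p$ has no poles at the nodes. Its residue at $iy$ and its expansion at infinity give
$$R(z)=iS\,m(z)+\frac{i(n\omega-S)z+n(n+2\alpha)-\omega\sum b_j+yS}{z^2-1}. \tag{10}$$
When $y=\infty$, the same formula holds with $S=0$ and with $yS$ replaced by $n$.

For finite $y$, evaluate $R-iSm$ at $z=iy$. The term $h'$ cancels against the difference quotient $m(z)(h(z)-h(iy))$, and we obtain
$$(1+y^2)S(S-\omega)+2\alpha yS=n(n+2\alpha)-n\omega y-\omega\sum_j b_j. \tag{11}$$
This has two consequences:
$$|S|\le C(n+\omega),\qquad\text{and}\qquad \omega y\ge n\ \Longrightarrow\ S<\omega. \tag{12}$$
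For the first, divide (11) by $1+y^2$ and use $\sum b_j>0$ to get
$$S^2\le(\omega+|\alpha|)|S|+n(n+2\alpha)+n\omega/2 .$$
For the second, note that if $\omega y\ge n\ge2$, the left side of (11) is increasing in $S$ on $[\omega,\infty)$. So $S\ge\omega$ would give $2\alpha\omega y<n(n+2\alpha)-n\omega y$, that is, $\omega y<n$.

### Heights

The imaginary part of (6) is
$$\omega=\sum_{k\ne j}\frac{2(b_j-b_k)}{|x_j-x_k|^2}+\frac{\kappa b_j}{|x_j-1|^2}+\frac{\kappa b_j}{|x_j+1|^2}+\operatorname{Im}m_j, \tag{13}$$
where $\operatorname{Im}m_j=(y-b_j)/|x_j-iy|^2$ for finite $y$.

Let $b_*=\max b_j$. Put $\tau=y$ if $0<y<n/\omega$, and $\tau=0$ otherwise. We may assume $b_*>\tau$. Choose $t>b_*$ with $\sum(t-b_j)^{-1}=\omega/2$, and put $Y=(t-b_*)^{-1}$. Define
$$\varphi(b)=\frac1{t-b}-\frac1{t-\tau}\qquad(\tau\le b\le b_*),$$
and extend $\varphi$ continuously by constants on both sides. Multiply (13) by $\varphi(b_j)$ and sum over $j$. The terms are estimated as follows.

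* The left side is at least $\omega^2/2-n\omega/(t-\tau)$.
* After symmetrization, the double sum is at most
$$\sum_{j,k:\ b_j\neq b_k}\frac{\varphi(b_j)-\varphi(b_k)}{b_j-b_k}\le\sum_{j,k:\ b_j\ne b_k}\frac1{(t-b_j)(t-b_k)}\le\frac{\omega^2}4-4Y^2,$$
because at least two nodes have height $b_*$.
* The two endpoint terms contribute at most $2\kappa\sum\varphi(b_j)/b_j\le\kappa\omega/(t-\tau)$.
* Since $\varphi$ is nondecreasing, $\Gamma:=\sum\varphi(b_j)\operatorname{Im}m_j\le\varphi(y)S$ for finite $y$. For $y=\infty$ we have $\Gamma=0$.

Together these give
$$\frac{\omega^2}4\le\frac{(n+\kappa)\omega}{t-\tau}+\Gamma-4Y^2 .$$
If $n/\omega\le y<\infty$, then $\tau=0$, and (12) gives $\Gamma-4Y^2\le\omega Y-4Y^2\le\omega^2/16$. Hence $t\le16(n+\kappa)/(3\omega)$. In all other cases $\Gamma\le0$, so $t\le\tau+4(n+\kappa)/\omega\le5(n+\kappa)/\omega$. Since $b_*<t$, Theorem 2 follows. ∎

For a node in $\mathbb H$ we have $1-a_j\le 1-|x_j|^2+b_j^2$. Theorem 2 therefore yields
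$$|1-x_j|\le(1+B+N/\omega)\,b_j,\qquad |1-x_j|\le\frac C{1+\lambda}. \tag{14}$$

## 4. Proof of Theorem 3

We use the following classical facts about Gegenbauer zeros [11, §§4.1, 8.1, 8.9]. We have $\xi_1\ge c/n$ and $1-\xi_{n/2}\le C/n^2$. The numbers $\xi_{n/2}$ and $1-\xi_1$ are bounded below. The zeros have the arcsine law as their limiting distribution.

Apply Koebe's growth and distortion theorems [10, Ch. 1] to $\Phi$ in the disc coordinate. Since $\sigma(x_j)=\zeta_j(1+x_j)^2$ and $1\le|1+x_j|\le C$ for $j\le n/2$, they give
$$\frac D4\le\frac{|\sigma(x_j)|}{\sigma(\xi_j)}\le\frac{CD}{\xi_j^2},\qquad|\Phi'(\xi_j)|\le\frac{CD}{\xi_j^3}. \tag{15}$$

**Lemma 7.** We have $c/(1+\lambda)\le D\le C/(1+\lambda)$.

*Proof.* The upper bound follows from (14) and (15) with $j=1$.

For the lower bound we may assume $\lambda\ge1$, since $D$ is nonincreasing in $\omega$. Let $x=a+ib$ be the node $x_{n/2}$. Then $b\ge c|1-x|$ by (14), and $|1-x|\le CD/n^2$ by (15). Summing (13) over $j$ and using (12),
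$$Cn\omega\ge n\omega-S\ge\frac{\kappa b}{|1-x|^2}\ge\frac{cn^2}D.\qquad∎$$

The bounds (15) are weak for small $\xi_j$. For those nodes we use the Schwarzian derivative. Put $\beta=\frac1n\sum b_j\in[0,B]$ and
$$Q(z)=-\frac{\lambda^2}4+\frac{1+i\lambda z-\lambda\beta}{z^2-1}.$$

**Lemma 8.** For $z\in\mathbb H\setminus\{1\}$ and $\rho=\min(\operatorname{Re}z,|z-1|)$,
$$\left|Q(\Phi(z))\Phi'(z)^2-\frac1{z^2-1}\right|\le C\left(\frac{1+(1+\lambda)|\Phi'(z)|}{n\rho}+\frac1{(n\rho)^2}\right). \tag{16}$$
In particular,
$$\min\{1,|Q(\Phi(\xi))|\}\,|\Phi'(\xi)|\le C(1+\lambda)\qquad(\xi_1\le\xi\le\tfrac12). \tag{17}$$

*Proof.* Since $g_\omega'/g_\omega=-A-2h$, a primitive of $g_\omega$ has Schwarzian derivative $-2V_\omega$, where
$$V_\omega=\tfrac12A'+\tfrac14A^2+R .$$
By (8) and the chain rule for the Schwarzian $\mathcal S$,
$$V_\omega(\Phi)\Phi'^2-\tfrac12\mathcal S\Phi=V_0. \tag{18}$$

We have $|yS|\le C(n+\omega)$. This follows from (12) if $|y|\le2B$, and from $|S|\le2n/|y|$ otherwise. Let $d(z)$ be the distance from $z$ to $\{1,-1,iy\}$. Then (10) gives
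$$|V_\omega-n^2Q|\le C\big((n+\omega)/d+1/d^2\big).$$
At $\omega=0$ this implies $|V_0-n^2/(z^2-1)|\le C(n/\rho+1/\rho^2)$.

On the disc of radius $\rho$ about $z$, the map $\Phi$ is univalent and omits $\pm1$ and $iy$. Koebe's quarter theorem gives $|\Phi'(z)|/d(\Phi(z))\le4/\rho$, and the Kraus–Nehari inequality gives $|\mathcal S\Phi(z)|\le6/\rho^2$. Substituting these bounds into (18) proves (16).

On $[\xi_1,\frac12]$ we have $n\rho\ge c$, so $|Q(\Phi)||\Phi'|^2\le C(1+(1+\lambda)|\Phi'|)$. Considering the cases $|\Phi'|\le1$ and $|\Phi'|>1$ gives (17). ∎

By (1) and Lemma 7, it remains to show that for $j\le n/2$,
$$|\Phi'(\xi_j)|\,\left|\frac{\sigma(x_j)}{\sigma(\xi_j)}\right|^\alpha e^{-\omega b_j}\le CD^\kappa. \tag{19}$$
Let $\lambda_1=\min(1/4,\kappa/2)$. There are three cases.

1. **$\xi_j\ge1/2$.** Here (19) follows from (15) and $b_j\ge0$.

2. **$\xi_j<1/2$ and $\lambda\le\lambda_1$.** Then $\omega\le n+\alpha-1$, so all nodes lie in the closed unit disc. Hence
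$$|Q(x_j)|\ge(1-2\lambda)/2-\lambda^2/4\ge1/5,$$
and (17) gives $|\Phi'(\xi_j)|\le C$. Both $D$ and $|\sigma(x_j)/\sigma(\xi_j)|$ lie between positive constants, so (19) holds.

3. **$\xi_j<1/2$ and $\lambda>\lambda_1$.** By (14) and (15), $b_j\ge c|1-x_j|\ge cD$. Lemma 7 then gives $\omega b_j\ge cn$. By (15), the left side of (19) is at most $Cn^{3+2|\alpha|}e^{-cn}D^\kappa\le CD^\kappa$.

This proves the bound on the weights. It implies $\sum|w_j|\le C$, and (2) follows from $E[f]=E[f-r]$. The last assertion holds because such $f$ are uniform limits of polynomials on $\mathcal R$. ∎

## 5. Proof of Theorem 4

In this section $\alpha=0$, and $Z(n,\omega)$ denotes the set of nodes.

### The known curves

Let $u_c>0$ solve $u_c\tanh u_c=1$. Then $\lambda_c=2u_c/\cosh u_c=2/\sinh u_c$. For $0\le\lambda\le\lambda_c$ put
$$\gamma_\lambda=\{\cosh(u+i\theta):\ 0\le\theta\le\pi,\ 0\le u\le u_c,\ 2u=\lambda\cosh u\sin\theta\}. \tag{20}$$
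Since $u/\cosh u$ increases on $[0,u_c]$, this is an arc from $1$ to $-1$ that depends continuously on $\lambda$. It is the level curve of [6], written in elliptic coordinates.

We use two published results. For fixed $\lambda\ne\lambda_c$, the normalized counting measures of $Z(n,\lambda n)$ converge weakly, as $n\to\infty$ through even values, to a measure $\mu_\lambda$ with the following properties.

* For $\lambda<\lambda_c$, the support of $\mu_\lambda$ is the arc (20) [6, Theorem 2.1].
* For $\lambda>\lambda_c$, its support $\gamma_\lambda$ consists of two disjoint analytic arcs joining $\pm1$ to $\pm x_*+2i/\lambda$, where $0<x_*<1$. The density is positive inside the arcs. The function $F(z)=\int\frac{d\mu_\lambda(s)}{z-s}+\frac{i\lambda}2$ satisfies, off $\gamma_\lambda$,
$$F(z)^2=-\frac{\lambda^2}4\,\frac{(z-2i/\lambda)^2-x_*^2}{z^2-1}. \tag{21}$$
See [5, Section 2].

We upgrade these statements using two equicontinuity estimates. Fix $\Lambda$ and assume $\omega\le\Lambda n$.

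### Equicontinuity in the index

We claim that
$$|x_j-x_k|\le C_\Lambda|\xi_j-\xi_k|^{1/3}\qquad(j,k\le n/2). \tag{22}$$
On $[\frac12,1]$, both $\Phi$ and $\Phi'$ are uniformly bounded, because the holomorphic self-maps of $\mathbb H$ fixing $1$ form a compact family.

The polynomial $(z^2-1)Q(z)$ has degree at most two, and one of its coefficients has modulus at least $c$. Factoring it, we find points $z_1,z_2$ such that
$$\min(1,|Q(z)|)\ge c\min(1,|z-z_1|)\min(1,|z-z_2|)\qquad(|z|\le B+2).$$
Put $r_i=|z_i-x_j|$. Along any path that starts at $x_j$ and reaches distance $\varepsilon\le1$ from it,
$$\int\min(1,|Q|)\,|dz|\ge c\int_0^\varepsilon\min(1,|r-r_1|)\min(1,|r-r_2|)\,dr\ge c\varepsilon^3 .$$
So (17) gives $\min(1,|\Phi(\xi)-x_j|)^3\le C_\Lambda|\xi-\xi_j|$ for $\xi,\xi_j\in[\xi_1,\frac12]$. As the nodes are bounded, (22) follows.

By (22), for large $n$ the disc of radius $\varepsilon$ about any node contains at least $c(\varepsilon,\Lambda)n$ nodes. Every limit point of nodes therefore lies in the support of the limiting measure. Conversely, weak convergence forces nodes to approach every point of that support. Thus $Z(n,\lambda n)\to\gamma_\lambda$ in the Hausdorff metric $d_H$ for each fixed $\lambda\ne\lambda_c$.

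### Equicontinuity in the frequency

Since $|\zeta_j|$ is nonincreasing for $j\le n/2$, we have $a_j\ge(1-|\zeta_j|)/(1+|\zeta_j|)\ge\xi_j$. Hence $\omega|\dot x_j|\le C/\xi_j$. Use this bound when $\xi_j\ge\varepsilon$, and (22) when $\xi_j<\varepsilon$. For fixed $\varepsilon\in(0,\frac12)$, large $n$, and $0<\omega,\omega'\le\Lambda n$, we get
$$d_H\big(Z(n,\omega),Z(n,\omega')\big)\le C_\Lambda\big(\varepsilon^{1/3}+\varepsilon^{-1}|\log(\omega/\omega')|\big).$$
This proves the asserted convergence for $\lambda_*\in(0,\infty)\setminus\{\lambda_c\}$. For $\lambda_*=\lambda_c$, compare with $\omega'=\lambda'n$ and let $\lambda'\uparrow\lambda_c$. The case $\lambda_*=\infty$ follows from (14).

If $\lambda_*=0$, then by (16) every subsequential limit $\Psi$ of the maps $\Phi$ satisfies $\Psi'^2=(\Psi^2-1)/(z^2-1)$. Hence $\Psi'(1)^2=\Psi'(1)$, and Lemma 7 gives $\Psi'(1)=1$. By Schwarz's lemma $\Psi$ is the identity. Together with (22), this gives convergence to $[-1,1]$.

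Since convergence holds along every sequence, a diagonal argument shows that $\lambda\mapsto\gamma_\lambda$ is continuous on $[0,\infty]$. So $\Omega$ is compact.

### The rectangle

Theorem 2 gives $|\operatorname{Re}z|\le1$ and $\operatorname{Im}z\ge0$ on $\Omega$. For $\lambda\le\lambda_c$, (20) gives $\operatorname{Im}z\le\sinh u_c=2/\lambda_c$, with equality at $\lambda=\lambda_c$, $\theta=\pi/2$.

Let $\lambda>\lambda_c$. We show that $\operatorname{Im}z\le2/\lambda$ on $\gamma_\lambda$. First, the right side of (21) never lies in $[0,\infty)$ when $z=a+ib$ has $b>2/\lambda$. Otherwise
$$(z-2i/\lambda)^2-x_*^2=-r(z^2-1)$$
for some $r\ge0$. The imaginary part forces $a=0$. The left side is then negative and the right side nonnegative, which is impossible.

Now suppose a highest point $z_0$ of $\gamma_\lambda$ has height greater than $2/\lambda$. In the half-plane above $z_0$, $\operatorname{Im}F$ never vanishes and tends to $\lambda/2$ at infinity, so it is positive. But $z_0$ is an interior point of an arc, with horizontal tangent. By (21) and Plemelj's formula, the boundary value of $F$ from above at $z_0$ is $-\pi i$ times the positive density. This is a contradiction. ∎

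## 6. Proof of Theorem 5

Constants may now depend on $U$. Assume $\|f\|_U\le1$.

### (a) The upper bound

We use the Bernstein–Walsh theorem [12] in the following form. If $X\subset U$ is compact with connected complement, then on some compact neighbourhood of $X$ the function $f$ can be approximated by polynomials of degree $2n-1$ with error at most $Cq_0^{-n}$. Here $C$, $q_0>1$ and the neighbourhood depend only on $X$ and $U$.

If $U\supset\mathcal R$, then (2) gives at once
$$|E[f]|\le Cq_0^{-n}\qquad\text{for all }\omega\ge0. \tag{23}$$

Suppose instead that $\alpha=0$ and $U\supset\Omega$. For each $\lambda\in[0,\infty]$ there is a compact set $X_\lambda\subset\Omega$, with connected complement, containing $\gamma_\lambda\cup[-1,1]$:

* For $\lambda\in\{0,\infty\}$, take $[-1,1]$.
* For $0<\lambda\le\lambda_c$, take the closed region between $\gamma_\lambda$ and $[-1,1]$. By (20), it is swept out by the arcs $\gamma_{\lambda'}$ with $\lambda'\le\lambda$.
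* For $\lambda_c<\lambda<\infty$, Theorem 2 gives $2\operatorname{Im}z\ge\lambda(1-|z|^2)$ on $\gamma_\lambda$. So $\gamma_\lambda\cup[-1,1]$ is a simple arc, and we take this arc.

By Theorem 4, the nodes lie in any given neighbourhood of $X_\lambda$ once $n$ is large and $\omega/n$ is close to $\lambda$. A finite cover of $[0,\infty]$ now gives (23) for $n\ge n_0$.

Next we improve (23) at high frequency. Choose $\varepsilon\in(0,1)$ so that the closed $2\varepsilon$-neighbourhood of $[-1,1]$ lies in $U$, and let $\mathcal C$ be its boundary. By (14), there is $\Lambda$ such that all nodes lie within $\varepsilon$ of $\pm1$ when $\lambda\ge\Lambda$. Hermite interpolation at the nodes gives
$$E[f]=L[p^2G],\qquad G(x)=\frac1{2\pi i}\oint_{\mathcal C}\frac{f(z)\,dz}{p(z)^2(z-x)},$$
and $|G|\le C^n$ within distance $\varepsilon$ of $[-1,1]$.

Deform the path of integration in $L$ to $-1\to-1+i\varepsilon\to1+i\varepsilon\to1$. Half of the nodes lie within $C/\lambda$ of each endpoint, so $|p(\pm1+it)|^2\le C^n(t+1/\lambda)^n$. The vertical sides contribute at most
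$$C^n\int_0^\infty t^\alpha(t+1/\lambda)^ne^{-\omega t}dt=C^n\lambda^{-n-\kappa}\int_0^\infty s^\alpha\big((1+s)e^{-s}\big)^nds .$$
The last integral is bounded in $n$. The horizontal side contributes at most
$$C^ne^{-\varepsilon\omega}\le C^n\left(\frac{n+\kappa}{\varepsilon\omega}\right)^{n+\kappa}.$$
Hence
$$|E[f]|\le(C_1/\lambda)^{n+\kappa}\qquad(\lambda\ge\Lambda). \tag{24}$$

Enlarge $\Lambda$ so that $\Lambda\ge2C_1q_0$. Choose $q>1$ and $0<c\le1/(2C_1)$ with $q+c\Lambda\le q_0$. Then (a) follows from (23) when $\lambda\le\Lambda$, and from (24) when $\lambda\ge\Lambda$.

### (b) The lower bound

Let $z_1,\dots,z_n$ be the points at which the method samples the zero function, and put $\Pi(x)=\prod(x-z_j)$. The functions $f_0=\Pi p$ and $f_1=x\Pi p$ vanish at these points and are bounded by $C^n$ on $U$. The method cannot distinguish any multiple of $f_0$ or $f_1$ from zero. Its worst-case error is therefore at least $C^{-n}\max_k|L[f_k]|$.

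Both functions also vanish at the Gauss nodes, so
$$L[f_0]=\chi,\qquad L[f_1]=\chi_1-\chi\sum_j(x_j+z_j).$$
By (5),
$$|\ell(1)|\le Cn^2(1+\omega)\max_k|L[f_k]|. \tag{25}$$

On the other hand, let $z\to1$ in (8). With $\chi^0=\int_{-1}^1P^2\sigma^\alpha dx\ge c^n$, we obtain
$$|\ell(1)|=N\chi^0D^\alpha\left|\frac{p(1)}{P(1)}\right|^2=N\chi^0D^\alpha\prod_{j\le n/2}\left|\frac{\sigma(x_j)}{\sigma(\xi_j)}\right|^2\ge c^nD^{n+\alpha},$$
where the last step uses (15). Combining this with (25), Lemma 7 and $1+\omega\le n(1+\lambda)$ gives
$$\max_k|L[f_k]|\ge c^n(1+\lambda)^{-n-\kappa}.$$
This proves (b).

### (c) Sharpness of the region

The error for $(z_0-x)^{-1}$ is $K(z_0)$, and $K$ has a pole at every node. For each $k$, consider the set of $z_0\in\operatorname{int}\Omega$ such that $|K(z_0)|>k$ for some even $n\ge k$ and some $\omega$. This set is open, and by Theorem 4 it is dense in $\operatorname{int}\Omega$. By Baire's theorem the intersection over all $k$ is dense. ∎

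The interior of $\Omega$ contains the open region between $[-1,1]$ and $\gamma_{\lambda_c}$. So, for the weight $e^{i\omega x}$, analyticity of $f$ on a neighbourhood of $[-1,1]+i[0,2/\lambda_c]$ guarantees geometric convergence uniformly in $\omega$, and the height $2/\lambda_c$ cannot be lowered.
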